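\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A direct proof of virtual chirality of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang showed that a prime $3$-manifold has a chiral finite cover unless it is finitely covered by the $3$-sphere or by a product. We give a short proof, in which the cover is built from congruence subgroups and covers of surfaces. It uses neither the virtual specialness theorems of Agol and Wise nor any separability theorem.
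\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $3$-manifolds are compact, connected and orientable, and each boundary component is a torus. Hyperbolic structures are complete and of finite volume. A cover of an oriented manifold carries the lifted orientation.

A $3$-manifold is {\it chiral} if all of its self-homeomorphisms preserve orientation, and {\it virtually chiral} if some finite cover of it is chiral. The purpose of this note is to simplify the proof of the following theorem of Sun and Wang \cite[Theorem 1.1]{SW}.

\begin{theorem}\label{main}
A prime $3$-manifold that is finitely covered neither by $S^3$ nor by the product of a surface with $S^1$ is virtually chiral.
\end{theorem}

By geometrization, the manifolds in question are the hyperbolic, mixed and graph manifolds, together with the closed manifolds modeled on Sol, Nil or $\widetilde{\PSL(2,\R)}$. For the first three classes, the proof in \cite{SW} quotes four consequences of the work of Agol \cite{Agol} and Wise \cite{Wise}. These are the theorem of Chagas and Zalesskii that hyperbolic $3$-manifold groups are subgroup conjugacy distinguished, two constructions of covers due to Derbez--Liu--Wang and to Liu, and the virtual existence of non-peripheral homology; see \cite[3.3 and 4.2--4.4]{SW}. A non-geometric manifold is then handled by a tower of three or four covers, which makes one piece asymmetric and enlarges the others so that they cannot be its mirror image. The Sol case is taken from Tian, Wang and Wang \cite{TWW}, who use Gauss' genus theory.

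We instead impose one congruence condition on all the hyperbolic pieces, or on all the tori, at the same time. No piece has to be told apart from the others, and a single gluing gives the chiral cover.
\begin{itemize}
\item If there is a hyperbolic piece, we find a cover in which a certain number $t$ is a trace in some hyperbolic piece, while $\bar t$ is a trace in none. This treats hyperbolic and mixed manifolds together (Section \ref{hyperbolic}). The main point, Lemma \ref{odd}, is that complex conjugation has order two, whereas $(\Z/p^j)^\times/\{\pm1\}$ has odd order for a prime $p\equiv 3 \pmod 4$.
\item For a graph manifold, we find a cover in which, on every decomposing torus, the sum of the two fibers is divisible by $3$ and their difference is not. Reversing orientation exchanges sum and difference (Section \ref{graph}).
\item The Sol case comes down to the fact that $-1$ is not a square modulo $3$ (Section \ref{other}).
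\end{itemize}

In Section \ref{reducible}, a count of summands gives the other result of \cite{SW}.

\begin{theorem}\label{main2}
A $3$-manifold with a virtually chiral prime summand is virtually chiral. This applies to every $3$-manifold of non-zero simplicial volume.
\end{theorem}

Apart from geometrization and the basic theory of Seifert manifolds, the proof of Theorem \ref{main} needs only Mostow--Prasad rigidity and the fact that a lattice in $\PSL(2,\C)$ is defined over a number field and has a non-real trace.

Several ideas come from earlier work. The obstruction given by $t$ and $\bar t$, and the use of the prime $3$ on a torus of a graph manifold, are from \cite{SW}. Matching congruence covers of hyperbolic pieces with covers of Seifert pieces is the method of Hempel \cite{He}, following Thurston. Lemmas \ref{glue} and \ref{seifert} are versions of standard constructions; compare \cite{He,Lu,Ne}. Lemma \ref{nonreal} is the Minkowski--Borel argument that congruence subgroups are neat \cite[\S 17]{Bo}. Congruence quotients are used to separate cyclic subgroups and conjugacy classes of Kleinian groups in, for example, \cite{HWZ}. The quadratic form in Section \ref{other}, and the relevance of primes congruent to $3$ modulo $4$ for Sol manifolds, are from \cite{TWW}.

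Sun and Wang also report that Ye Tian and Hang Yin have a number theoretic proof of the hyperbolic case, and that Alan Reid has made progress on that case. We have not seen these arguments, and they may overlap with the hyperbolic part of Section \ref{hyperbolic}.

\section{Preliminary}\label{preliminary}

We use geometrization in the following form; see \cite[Chapter 1, especially \S1.9]{AFW}, \cite{Hat} and \cite{Sco}. A prime $3$-manifold $M$ is a Seifert manifold, a closed Sol manifold, a hyperbolic manifold, or {\it non-geometric}. In the last case a canonical non-empty family of incompressible tori and Klein bottles cuts $M$ into {\it pieces}. Each piece is either hyperbolic, or Seifert fibered over an orbifold of negative Euler characteristic. Where two Seifert pieces meet, their fibers have different slopes. A non-geometric manifold is {\it mixed} if some piece is hyperbolic, and is a {\it graph manifold} otherwise. We regard a hyperbolic manifold as having a single piece.

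Up to isotopy, homeomorphisms respect this decomposition and the fiber slopes. A finite cover of an irreducible $3$-manifold is irreducible, and its decomposition is the lifted one. If Klein bottles occur, they lift to tori in the double cover defined by mod $2$ intersection with their union. {\it We therefore assume that all decomposing surfaces are tori.}

For a torus $T$, write $L_T=\pi_1(T)\cong\Z^2$ additively. Let $T$ be a boundary torus of a piece $J$, and let $\Lambda\le L_T$ have finite index. A finite cover of $J$ has {\it type $\Lambda$ over $T$} if every component of the preimage of $T$ is the cover of $T$ with group $\Lambda$.

\begin{lemma}\label{glue}
Suppose that a finite index subgroup $\Lambda_T\le L_T$ is given for each decomposing torus $T$ of $M$, and that each piece $J$ has a connected finite cover $\widetilde J$ of type $\Lambda_T$ over each such $T$ in $\partial J$. Then $M$ has a connected finite cover in which every piece lying over $J$ is a copy of $\widetilde J$, for all $J$.
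\end{lemma}

\begin{proof}
Let $D$ be a common multiple of the degrees $d_J$ of the covers $\widetilde J\to J$, and take $D/d_J$ copies of each $\widetilde J$. Over either side of a decomposing torus $T$ there are then $D/[L_T:\Lambda_T]$ boundary tori, all isomorphic as covers of $T$. Glue those over one side to those over the other by isomorphisms of covers, and take a component of the result.
\end{proof}

On a Seifert piece the types can be prescribed almost freely.

\begin{lemma}\label{seifert}
Let $J$ be a Seifert piece, and let $h_T\in L_T$ be the class of a fiber on the boundary torus $T$. The following holds for all sufficiently large $m$ and all $n\geq 1$. If finite index subgroups $\Lambda_T\le L_T$ satisfy
$$\Lambda_T\subset mL_T\quad\text{and}\quad \Lambda_T\cap\Z h_T=n\Z h_T\qquad\text{for all }T\subset\partial J,$$
then $J$ has a connected finite cover of type $\Lambda_T$ over every $T$.
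\end{lemma}

\begin{proof}
The index $m_T=[L_T:\Lambda_T+\Z h_T]$ is at least $m$. In the base orbifold of $J$, cap off the circle under each $T$ by a disc with one cone point of order $m_T$. For large $m$ the resulting closed orbifold still has negative Euler characteristic, so it is finitely covered by an orientable surface of genus at least $2$ \cite[\S2]{Sco}. Pass to a further connected $n$-fold cyclic cover of this closed surface, and remove the preimages of the discs. This leaves a surface $F$ covering the base orbifold of $J$. The corresponding cover of $J$ is $F\times S^1$, and it has type $\Lambda_T+\Z h_T$ over $T$.

Let $h$ be the class of the factor $S^1$, and give each component $c$ of $\partial F$ the boundary orientation. If $c\times S^1$ lies over $T$, then $c,h$ is a basis of $\Lambda_T+\Z h_T$. Since $\Lambda_T\cap\Z h=n\Z h$, there is a unique $a_c\in\Z/n$ with
$$\Lambda_T=\{xh+yc : x+ya_c=0 \text{ in }\Z/n\}.$$
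Because of the $n$-fold cyclic cover, the curves $c$ fall into groups of $n$ on which $a_c$ is constant. Thus $\sum_c a_c=0$, and so there is a homomorphism $H_1(F\times S^1)\to\Z/n$ with $h\mapsto 1$ and $c\mapsto a_c$ for all $c$. The associated cyclic cover of $F\times S^1$ is the required cover of $J$.
\end{proof}

\section{The case of hyperbolic and mixed $3$-manifolds}\label{hyperbolic}

This section is devoted to the following part of Theorem \ref{main}.

\begin{proposition}\label{hyperbolictheorem}
Every hyperbolic or mixed $3$-manifold is virtually chiral.
\end{proposition}

For an oriented hyperbolic $3$-manifold $J$, identify the interior of $J$ with a quotient of $\mathbb H^3$ so that orientations agree. Let $\Gamma_J\le\SL(2,\C)$ be the preimage of the deck group $\pi_1(J)\le \PSL(2,\C)$. We recall two classical facts.
\begin{itemize}
\item[(A)] The group $\Gamma_J$ is conjugate into $\SL(2,K)$ for some number field $K$, and each of its finite index subgroups has an element of non-real trace \cite[Theorem 3.1.2, Corollary 3.2.4, Theorem 3.3.7]{MR}.
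\item[(B)] If there is an orientation reversing homeomorphism $J\to J'$, then $\Gamma_{J'}$ is conjugate in $\SL(2,\C)$ to the complex conjugate of $\Gamma_J$. This is Mostow--Prasad rigidity, since an orientation reversing isometry of $\mathbb H^3$ acts at infinity as $z\mapsto\bar z$ followed by a M\"obius transformation.
\end{itemize}
As $\Gamma_J$ is finitely generated, (A) lets us assume that $\Gamma_J\le\SL(2,R)$ with $R=\mathcal O_K[1/d]$. Here $\mathcal O_K$ is the ring of integers of $K$, and $d$ is a positive integer. The ring $R$ is a free $\Z[1/d]$-module of finite rank, so $R/nR$ is finite for all $n\ge1$.

\begin{lemma}\label{nonreal}
There is $\delta\in\Gamma_J$ such that $\tr\delta^k\notin\R$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Fix an integer $q\ge3$ coprime to $d$. By (A) there is $\delta\in\Gamma_J$ with $\delta\equiv I \pmod{qR}$ and $\tr\delta\notin\R$. Its eigenvalues $\lambda^{\pm1}$ lie neither on the real line nor on the unit circle. They belong to $1+q\overline{\Z}[1/d]$, where $\overline\Z$ is the ring of all algebraic integers, and hence so does $\zeta=\lambda/\bar\lambda\neq1$.

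If $\lambda^k+\lambda^{-k}$ is real, then $\lambda^k$ is real, so $\zeta^k=1$. The non-zero number $(\zeta-1)/q$ then lies in $\overline\Z[1/d]\cap\overline\Z[1/q]=\overline\Z$. This is impossible, because all its Galois conjugates have absolute value at most $2/q<1$.
\end{proof}

The next lemma replaces the separability theorem used in \cite{SW}.

\begin{lemma}\label{odd}
Let $R\subset\C$ be a subring stable under complex conjugation, let $p\equiv3\pmod4$ be a prime, and let $n=p^j$ with $j\geq1$. Let $\gamma\in\SL(2,R)$ satisfy $\gamma\equiv I\pmod{pR}$, and put $t=\tr\gamma$. If $\bar t\equiv\tr\gamma^k\pmod{nR}$ for some $k\ge1$, then $\bar t\equiv t\pmod{nR}$.
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $n$. By the Cayley--Hamilton theorem there is $P\in\Z[x]$ with $\tr g^k=P(\tr g)$ for all $g\in\SL(2,\C)$. We are given $P(t)\equiv\bar t$, and conjugating gives $P(\bar t)\equiv t$. By induction,
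\begin{equation}\label{alternate}
\tr\gamma^{k^i}\equiv \bar t\ \text{ for odd } i,\qquad \tr\gamma^{k^i}\equiv t\ \text{ for even } i.
\end{equation}
The integer $N=p^{j-1}(p-1)/2$ is odd and at least $j$. Thus $k^N\equiv0$ if $p$ divides $k$, and $k^N\equiv\pm1$ otherwise, since $(\Z/n)^\times$ is cyclic of order $2N$. In both cases $k^{2N}\equiv\pm k^N$. The binomial theorem gives $\gamma^n\equiv I$, and a matrix of determinant one has the same trace as its inverse. Hence $\tr\gamma^{k^{2N}}\equiv\tr\gamma^{k^N}$, which by \eqref{alternate} says that $t\equiv\bar t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperbolictheorem}]
Orient the manifold $M$, and hence its pieces.

{\bf Step I}. We choose a ring $R$, a diagonal matrix $\gamma$ and a modulus $n$.

Arrange that $\Gamma_J$ has algebraic entries for every hyperbolic piece $J$. Fix one such piece $J_0$ and take $\delta\in\Gamma_{J_0}$ as in Lemma \ref{nonreal}. After conjugating $\Gamma_{J_0}$ in $\SL(2,\overline\Q)$, we may assume that $\delta$ is diagonal. For each boundary torus $T$ of each hyperbolic piece $J$, there are $g_T\in\SL(2,\overline\Q)$ and an injective homomorphism $\tau_T:L_T\to\overline\Q$ such that $v\in L_T$ is represented in $\Gamma_J$ by
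$$\pm g_T\begin{pmatrix}1&\tau_T(v)\\0&1\end{pmatrix}g_T^{-1}.$$
(The two sides of a decomposing torus are treated separately here.)

Choose $R=\mathcal O_K[1/d]$, with $K$ stable under complex conjugation, so that $\SL(2,R)$ contains all the $\Gamma_J$ and all the $g_T$. For each $T$, extend a basis of $\tau_T(L_T)$ to a $\Q$-basis of $K$. After replacing $d$ by a multiple, these finitely many bases are all $\Z[1/d]$-bases of $R$. Then, for $n$ coprime to $d$,
\begin{equation}\label{cusp}
\tau_T(v)\in nR\iff v\in nL_T.
\end{equation}

Take a prime $p\equiv3\pmod4$ not dividing $d$, and a positive power $\gamma$ of $\delta$ with $\gamma\equiv I\pmod{pR}$. The trace $t=\tr\gamma$ is not real, and $\bigcap_j p^jR=0$. So we can fix $n=p^j$ with
\begin{equation}\label{choice}
\bar t\not\equiv t\pmod{nR},
\end{equation}
and so large that Lemma \ref{seifert} applies with $m=n$ to every Seifert piece.

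{\bf Step II}. We construct the cover.

For each hyperbolic piece $J$, let $\widetilde J$ be the finite cover with
$$\Gamma_{\widetilde J}=\{g\in\Gamma_J : g\equiv\pm\gamma^k \pmod{nR}\ \text{ for some }k\ge1\}.$$
This is the preimage of a subgroup of the finite group $\SL(2,R/nR)$. Note that the same matrix $\gamma$ is used for all $J$.

We claim that $\widetilde J$ has type $nL_T$ over each boundary torus $T$. The group of a component of the preimage of $T$ consists of those $v\in L_T$ for which, with $x=\tau_T(v)$, the matrix
$$g\begin{pmatrix}1&x\\0&1\end{pmatrix}g^{-1}=\begin{pmatrix}1-acx&a^2x\\-c^2x&1+acx\end{pmatrix}$$
lies in $\Gamma_{\widetilde J}$. Here $g\in\Gamma_Jg_T\subset\SL(2,R)$ depends on the component, and $a,c$ are the entries of its first column. If $x\in nR$, the matrix is congruent to $I$ and so lies in $\Gamma_{\widetilde J}$. Conversely, if it lies in $\Gamma_{\widetilde J}$, it is diagonal modulo $nR$, so $a^2x,c^2x\in nR$. As $a,c$ generate the unit ideal of $R$, so do $a^2,c^2$, and therefore $x\in nR$. The claim follows from \eqref{cusp}.

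By Lemma \ref{seifert}, each Seifert piece also has a cover of type $nL_T$ over all its boundary tori. Lemma \ref{glue} assembles these covers into a finite cover $\widetilde M$ of $M$.

{\bf Step III}. We show that $\widetilde M$ is chiral.

An orientation reversing self-homeomorphism of $\widetilde M$ would carry a copy of $\widetilde J_0$ to a copy of some hyperbolic $\widetilde J$, reversing orientation. Since $\gamma\in\Gamma_{\widetilde J_0}$, fact (B) gives an element of $\Gamma_{\widetilde J}$ with trace $\bar t$. Hence $\bar t\equiv\pm\tr\gamma^k\pmod{nR}$ for some $k\geq1$. The sign is $+$, because $\bar t\equiv\tr\gamma^k\equiv2\pmod{pR}$ and $4\notin pR$. Lemma \ref{odd} now contradicts \eqref{choice}.
\end{proof}

\section{The case of graph $3$-manifolds}\label{graph}

This case needs only the two lemmas of Section \ref{preliminary}.

\begin{proposition}\label{graphtheorem}
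Every graph manifold is virtually chiral.
\end{proposition}

Let $T$ be a decomposing torus of an oriented graph manifold $M$. Choose a side of $T$, and orient $T$ as the boundary of that side. Let $h\in L_T$ be the fiber from the chosen side and $h'\in L_T$ the fiber from the other, with signs such that the intersection number $h\cdot h'$ is positive. Put
$$\sigma_+(T)=h+h',\qquad \sigma_-(T)=h-h'.$$
Each of these classes is well defined up to sign. Indeed, the signs of $h$ and $h'$ can only be changed together, and choosing the other side both exchanges $h$ with $h'$ and negates the intersection form. Reversing the orientation of $M$ negates the intersection form alone, and so it exchanges $\pm\sigma_+(T)$ with $\pm\sigma_-(T)$.

\begin{proof}[Proof of Proposition \ref{graphtheorem}]
Orient the manifold $M$, and take $m$ so large that Lemma \ref{seifert} applies to every piece. For a decomposing torus $T$, with $h,h'$ as above, let
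$$\Lambda_T=\{m(xh+yh') : x,y\in\Z,\ x\equiv y \!\!\pmod 3\}.$$
For $T\subset\partial M$, let $\Lambda_T=3mL_T$. Each $\Lambda_T$ lies in $mL_T$ and meets each fiber subgroup of $L_T$ in its subgroup of index $3m$. So Lemma \ref{seifert}, with $n=3m$, and Lemma \ref{glue} give a finite cover $\widetilde M$ in which every torus $\widetilde T$ over a decomposing torus $T$ has $L_{\widetilde T}=\Lambda_T$.

The two fibers on $\widetilde T$ are $3mh$ and $3mh'$, and their intersection number is again positive. Since $m(h+h')\in\Lambda_T$ and $m(h-h')\notin\Lambda_T$, we have
$$\sigma_+(\widetilde T)\in 3L_{\widetilde T}\quad\text{and}\quad\sigma_-(\widetilde T)\notin3L_{\widetilde T}$$
for every decomposing torus $\widetilde T$ of $\widetilde M$. An orientation reversing self-homeomorphism would send $\sigma_+$ of one torus to $\pm\sigma_-$ of its image, so none exists.
\end{proof}

\section{The case of Sol and Seifert $3$-manifolds}\label{other}

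The remaining cases were known before \cite{SW}; see \cite{TWW} and \cite{SWWZ}. We include direct arguments.

\begin{proposition}\label{soltheorem}
Every closed Sol manifold is virtually chiral.
\end{proposition}

\begin{proof}
After passing to a finite cover, the manifold is a torus bundle $M_\phi$ with fiber group $L=\Z^2$ and monodromy $\phi\in\SL(2,\Z)$, where $|\tr\phi|>2$. Consider the quadratic form $Q(v)=\det(v,\phi v)$ on $L$.

The subgroup $L$ is the kernel of $\pi_1(M_\phi)\to H_1(M_\phi)/\text{torsion}\cong\Z$. So a self-homeomorphism $f$ induces some $A\in\mathrm{GL}(2,\Z)$ on $L$ and a sign $\epsilon$ on $\Z$. They satisfy $\phi A=A\phi^\epsilon$ and $\deg f=\epsilon\det A$. As $\det(v,\phi^{-1}v)=-Q(v)$, we get
$$Q(Av)=\det A\cdot\det(v,\phi^\epsilon v)=\deg f\cdot Q(v).$$
Thus such a bundle is chiral if the set of values of its form is not symmetric about $0$.

Write $Q(x,y)=ax^2+bxy+cy^2$. Here $a\ne0$, since $\phi$ has no rational eigenvector. The finite index subgroup $L'=\Z\oplus3a\Z$ is preserved by $\phi^k$ for some $k\geq1$, and the bundle with monodromy $\phi^k|_{L'}$ finitely covers $M_\phi$. By the Cayley--Hamilton theorem $\phi^k=\alpha\phi+\beta I$, and $\alpha\ne0$ because $\phi^k$ is not scalar. So the form of the cover is a non-zero multiple of $Q|_{L'}$. Finally,
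$$Q(x,3ay)=a(x^2+3bxy+9acy^2)$$
takes the value $a$ but not $-a$, since $-1$ is not a square modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{hyperbolictheorem}, \ref{graphtheorem} and \ref{soltheorem}, only Seifert manifolds remain. A Seifert manifold that is not finitely covered by $S^3$ or a product is finitely covered by an oriented circle bundle $E$ over a closed oriented surface $\Sigma$ of positive genus, with Euler number $e\ne0$ \cite{Sco}. The fiber generates the center of $\pi_1(E)$, and the quotient by the center is $\pi_1(\Sigma)$. A self-homeomorphism of $E$ therefore acts by a sign $\epsilon$ on the center and by a sign $\eta$ on $H_2(\pi_1(\Sigma))\cong\Z$, and its degree is $\epsilon\eta$. Naturality of the Euler class of a central extension gives $\epsilon e=\eta e$. So the degree is $1$, and $E$ is chiral.
\end{proof}

\section{On reducible $3$-manifolds}\label{reducible}

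Here we also use the uniqueness of oriented prime decompositions and the residual finiteness of $3$-manifold groups (\cite{He} together with geometrization). One kind of cover is enough. If $P'\to P$ is a connected cover of degree $k$, then $P\#X$ is covered by $P'\#kX$, the connected sum of $P'$ with $k$ copies of $X$.

\begin{proof}[Proof of Theorem \ref{main2}]
A virtually chiral prime manifold is not $S^2\times S^1$, so it and its finite covers are irreducible. After passing to a cover of the above kind, we may thus assume that the manifold is $M=P\#X$, with $P$ oriented, irreducible and chiral.

For an oriented $3$-manifold $Y$, let $\nu(Y)$ be the number of its oriented prime summands homeomorphic to $P$, minus the number homeomorphic to $-P$. Then $\nu$ is additive, $\nu(P)=1$ and $\nu(-Y)=-\nu(Y)$. In particular, $Y$ is chiral whenever $\nu(Y)\ne0$. So we are done unless $\nu(X)=-1$.

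Since $P\neq S^3$, the group $\pi_1(P)$ is non-trivial. By residual finiteness, $P$ has a connected finite cover $P'$ of degree $k\ge2$. It is irreducible, so $\nu(P')\le1$. If $\nu(X)=-1$, the cover $P'\#kX$ of $M$ has $\nu\le1-k<0$ and is chiral.

A $3$-manifold of non-zero simplicial volume has a prime summand with a hyperbolic piece \cite{So}, so the last assertion follows from Proposition \ref{hyperbolictheorem}.
\end{proof}

\end{document}
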